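# Weighted graded roots as complete invariants of plumbed 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weighted graded root of Akhmechet, Johnson and Krushkal unifies the graded root of lattice cohomology with the $\widehat Z$ $q$-series. We refine its weights using A'Campo's formula for the monodromy zeta function. For every complex-valued admissible family, the refined roots form a complete invariant of negative definite plumbed 3-manifolds. For one family, a single extra variable suffices. We also show that the original weights of that family are complete for generic plumbings.

## 1. Introduction

Gauge theory and quantum topology both produce invariants of 3-manifolds, and a basic question about any such invariant is how much of the manifold it remembers. For negative definite plumbed 3-manifolds, the two subjects are represented by Némethi's graded root and lattice cohomology [N1, N2], and by the $\widehat Z$ series of Gukov, Pei, Putrov and Vafa [GPPV].

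Akhmechet, Johnson and Krushkal [AJK] combined these theories. Given an *admissible family* of functions $F$, they label the vertices of the graded root by Laurent polynomials $P_F$ in $q$ and $t$. Their main theorem says that the labelled root is an invariant. One family, $\widehat F$, recovers $\widehat Z$. It is the average of two one-sided families $\widehat F^{\pm}$. In this paper we refine the labels and prove a converse to the invariance theorem.

The labels are sums over lattice points. To a lattice point $x$ we attach the formal sum
$$\zeta(x)=\sum_v (x_v+\delta_v-2)\,[D_v]\in\mathbb Z[\mathbb Q],\qquad D=-M^{-1}x,$$
where $M$ is the plumbing matrix and $\delta_v$ is the degree of the vertex $v$. Up to constants, the exponents of $t$ and $q$ in [AJK] are the zeroth and first moments of $\zeta(x)$. Recording all of $\zeta(x)$ gives weights $\mathbf P_F$. Recording only the second moment in addition, in a variable $y$, gives weights $\widetilde P_F$.

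**Theorem 1.1.** *For every admissible family $F$, the graded root with weights $\mathbf P_F$ is invariant under Neumann moves. It specializes to the roots with weights $\widetilde P_F$ and $P_F$.*

The set of spin$^c$ structures on $Y$ is a torsor over $H_1(Y)$. We say that the weighted roots of two plumbings *match* if there is an affine isomorphism $\varphi$ of these torsors such that the weighted roots at $\mathfrak s$ and $\varphi(\mathfrak s)$ are isomorphic for every $\mathfrak s$. Roots carry their absolute, Heegaard Floer, gradings. Our main result, proved in Section 6, is the following.

**Theorem 1.2.** *Let $\Gamma,\Gamma'$ be negative definite plumbing trees, and let $F$ be any complex-valued admissible family. The following are equivalent.*

1. *$Y(\Gamma)$ and $Y(\Gamma')$ are orientation-preservingly homeomorphic.*
2. *Their graded roots with weights $\mathbf P_F$ match.*
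3. *Their graded roots with the three-variable weights $\widetilde P_{\widehat F^+}$ match.*

Taking $F=\widehat F$ gives a complete invariant that specializes to both the graded root and $\widehat Z$. For an integer homology sphere, a single weighted root determines the manifold.

It is natural to ask whether the variable $y$ can be dropped. Section 7 shows that generically it can. A *node* is a vertex of degree at least three in a minimal plumbing, and optimal orderings of the nodes are defined in Section 6.3.

**Theorem 1.3.** *Let $\Gamma,\Gamma'$ be minimal negative definite plumbing trees whose roots with the original weights $P_{\widehat F^+}$ match. Then they have the same number of nodes. If each has a unique optimal ordering, then $\Gamma\cong\Gamma'$.*

For a fixed underlying tree, uniqueness holds for all weight vectors outside a proper algebraic hypersurface. It is automatic when there is at most one node, so the original weights determine every negative definite star-shaped plumbed manifold among all negative definite plumbed manifolds. We have not been able to remove the uniqueness hypothesis. Completeness of the original weights in full generality is left open.

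The construction of [AJK] has been extended to knot complements in [AJP]. Related series for other plumbings and for root lattices appear in [Ri, MT], and modularity is studied in [LM]. The series $\widehat Z$ itself is not complete. Pei [Pei] gives two Seifert manifolds with the same $\widehat Z$ series and separates them by a Macdonald-type refinement, which is different from ours. The dependence of $\widehat Z$ on the splice diagram is studied in [GKS], and cancellations in the series are studied in [HNS]. To our knowledge, no completeness theorem was previously known for weighted graded roots or for refinements of $\widehat Z$. A detection theorem for quantum invariants of another kind is the subject of [QT].

The expression $\zeta(x)$ lists the factors in A'Campo's formula [A'C]; see also [EN]. Reading a resolution graph from such a product is a familiar idea in singularity theory, as in the work of Campillo, Delgado and Gusein-Zade [CDG]. There each chosen divisor has its own variable. Here no vertex is marked, and the main difficulty is to separate the contributions of different lattice points.

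## 2. Negative definite plumbed 3-manifolds

This section fixes notation and expresses a plumbing in terms of its nodes and legs.

### 2.1. Plumbings and spin$^c$ structures

Let $\Gamma$ be a negative definite plumbing tree with vertex set $V$, weights $m_v$, degrees $\delta_v$ and matrix $M$. Put
$$s=|V|,\quad A=-M^{-1},\quad u=(1,\dots,1),\quad \kappa=\delta-2u,\quad \gamma=\tfrac14\big(\kappa\cdot A\kappa-3s-u\cdot m\big).$$
Then $u\cdot\kappa=-2$ and $Mu=m+\delta$. The standard basis vectors are denoted $e_v$.

A *type (a) move* inserts a vertex $v_0$ of weight $-1$ in an edge. A *type (b) move* attaches a leaf $v_0$ of weight $-1$. In both cases the weights of the neighbors of $v_0$ decrease by one.

**Theorem 2.1** ([Neu]; see [AJK, Theorem 2.1]). *Two negative definite plumbing trees give the same oriented 3-manifold if and only if they are related by a sequence of these moves and their inverses.*

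The map $x\mapsto K=2x+\kappa+Mu$ is a bijection from $\mathbb Z^V$ to the set of characteristic vectors. It identifies the torsor of spin$^c$ structures with $H=\mathbb Z^V/M\mathbb Z^V\cong H_1(Y)$. We therefore regard a spin$^c$ structure $\mathfrak s$ as a coset in $\mathbb Z^V$. The self-linking number
$$\operatorname{lk}(\mathfrak s)=x\cdot Ax\in\mathbb Q/\mathbb Z,\qquad x\in\mathfrak s,$$
does not depend on the choice of $x$.

Suppose that $\Gamma'$ is obtained from $\Gamma$ by a move. Throughout, primes indicate data of $\Gamma'$. Define
$$\pi_*(x')=x'|_V+x'_0\sum_{w\sim v_0}e_w .$$
Then $\pi_*\kappa'=\kappa$, the kernel of $\pi_*$ is generated by $M'e_0$, and $\pi_*M'e_v=Me_v$ for $v\in V$. Hence $\pi_*$ induces an isomorphism $H'\to H$. This is the identification of spin$^c$ structures used in [AJK].

### 2.2. Nodes and legs

Call $\Gamma$ *minimal* if it has no vertex of weight $-1$ and degree one or two. Every $\Gamma$ blows down to a minimal tree. Suppose that $\Gamma$ is minimal, and that its set of nodes $N$ has $n\ge1$ elements.

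Removing the nodes leaves *strings*, whose weights are at most $-2$. We regard adjacent nodes as joined by an empty string. Read from one end, a string is determined by its negative continued fraction $p/\omega$, where $p$ is its determinant and $0\le\omega<p$. The empty string has $p=1$ and $\omega=0$.

A string ending in a leaf $i$ is a *leg*. Let $a_i/\omega_i$ be its continued fraction read from the leaf, so $a_i\ge2$. Let $\Lambda_v$ be the set of leaves whose legs are attached to the node $v$.

Let $A_N$ be the submatrix of $A$ indexed by $N$. Its inverse $B$ is a Schur complement of $-M$. If two nodes $v,w$ are joined by a string of determinant $p$, then $B_{vw}=-1/p$. The other off-diagonal entries vanish, so $B$ defines a tree on $N$, the *node tree*. The diagonal entries are
$$B_{vv}=-m_v-\sum \omega/p,$$
where the sum is over all strings at $v$, read from $v$.

**Lemma 2.2.** *The matrix $B$ and the multisets $\{(a_i,\omega_i):i\in\Lambda_v\}$, for $v\in N$, determine $\Gamma$.*

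*Proof.* The pairs $(a_i,\omega_i)$ determine the legs, and $B$ gives the determinants of the other strings. Suppose that all strings at $v$ but one are known. Then $B_{vv}$ modulo $\mathbb Z$ determines $\omega/p$ for the remaining string, and hence that string. Working inward from the ends of the node tree recovers every string. The entries $B_{vv}$ then give the weights $m_v$. ∎

For a set $E$ of leaves, put $E_v=E\cap\Lambda_v$ and
$$\alpha(E)=\sum_{i\in E}\frac1{a_i},\quad \tau(E)=\sum_{i\in E}\Big(1-\frac1{a_i}\Big),\quad \nu(E)=\sum_{i\in E}\Big(\frac1{a_i}-\frac1{a_i^2}\Big),\quad \omega(E)=\sum_{i\in E}\frac{\omega_i}{a_i}.$$
Set $c_v=\kappa_v-\alpha(\Lambda_v)$. If $n\ge2$, then a node has at most $\delta_v-1$ legs, so
$$c_v\ge(\delta_v-3)/2\ge0. \tag{1}$$
The triple $\mathcal N=(N,B,c)$ is the *node datum* of $\Gamma$. An isomorphism of node data is a bijection of nodes preserving $B$ and $c$.

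## 3. Admissible functions and weighted graded roots

We recall the construction of [AJK] in the coordinates of Section 2.1. The *height* of $x\in\mathbb Z^V$ is
$$h(x)=-\tfrac14\big(K\cdot M^{-1}K+s\big)=\gamma+\tfrac32+x\cdot A(x+\kappa)-u\cdot x. \tag{2}$$
It is constant modulo 2 on each coset $\mathfrak s$. Make $\mathfrak s$ into a graph by joining $x$ to $x+Me_v$ for all $v$.

For each $\ell\in h(\mathfrak s)+2\mathbb Z$, the vertices of the *graded root* in grading $\ell$ are the components of the finite subgraph $\{h\le\ell\}$. Edges record inclusions between consecutive gradings. These are the absolute gradings displayed in the figures of [AJK], and isomorphisms of roots are required to preserve them.

A family $F=\{F_\delta:\mathbb Z\to\mathcal R\}_{\delta\ge0}$, with values in a commutative ring, is *admissible* if $F_2$ is the indicator function of $0$ and
$$F_{\delta+1}(r+1)-F_{\delta+1}(r-1)=F_\delta(r).$$
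Put $f_\delta(x)=F_\delta(\delta-2+2x)$ and $F_\Gamma(x)=\prod_v f_{\delta_v}(x_v)$. Then
$$f_{\delta+1}(x)-f_{\delta+1}(x-1)=f_\delta(x). \tag{3}$$
For the family $\widehat F^+$, the value $f_\delta(x)$ is the coefficient of $X^x$ in the power series $(1-X)^{2-\delta}$. For $\delta\le2$ this description holds for every admissible family.

Suppose that $F$ is complex-valued and $\delta\ge3$. By (3), the function $f_\delta$ differs from its counterpart for $\widehat F^+$ by a polynomial. Hence there are polynomials $f^+_\delta$ and $f^-_\delta$ that agree with $f_\delta$ for $x\ge0$ and $x<0$ respectively, and
$$f_\delta^+(x)-f_\delta^-(x)=\binom{x+\delta-3}{\delta-3}.$$
In particular, they are not both zero.

The weight assigned in [AJK] to a component $C$ is
$$P_F(C)=\sum_{x\in C}F_\Gamma(x)\,q^{\gamma+x\cdot A(x+\kappa)}\,t^{u\cdot x-1}.$$
To compare with their formula, note that their vector $2Mx+k-Mu$ is our $2x+\kappa$.

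## 4. The invariant

### 4.1. Refined weights

For $x\in\mathbb Z^V$, put $D=Ax$ and
$$\zeta(x)=\sum_v(x_v+\kappa_v)[D_v],\qquad \mu_j(x)=\sum_v(x_v+\kappa_v)D_v^{\,j}.$$
Then $\mu_0=u\cdot x-2$ and $\mu_1=x\cdot A(x+\kappa)$.

**Definition 4.1.** Introduce an invertible variable $t_r$ for each $r\in\mathbb Q$, and set
$$\mathbf P_F(C)=q^\gamma\sum_{x\in C}F_\Gamma(x)\prod_v t_{D_v}^{\,x_v+\kappa_v},\qquad
\widetilde P_F(C)=\sum_{x\in C}F_\Gamma(x)\,q^{\gamma+\mu_1(x)}\,t^{u\cdot x-1}\,y^{\mu_2(x)}.$$

The monomial in $\mathbf P_F$ is $\zeta(x)$ written multiplicatively. Substituting $t_r=t\,q^ry^{r^2}$ and multiplying by $t$ turns $\mathbf P_F$ into $\widetilde P_F$. Setting $y=1$ then gives $P_F$.

**Example 4.2.** The minimal plumbing of $\Sigma(2,3,7)$ has one node, with $A_N=(42)$ and $\gamma=\frac12$. If $x$ equals $j$ at the node and $0$ elsewhere, then
$$\zeta(x)=(j+1)[42j]-[21j]-[14j]-[6j].$$
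For $j\ge0$, its contribution to $\widetilde P_{\widehat F^+}$ is $q^{1/2+42j^2+j}\,t^{j-1}\,y^{1764j^3+1091j^2}$.

**Remark 4.3.** Subtract from the weight of a vertex in grading $\ell$ the weights of the vertices immediately below it. What remains is a sum over points of height exactly $\ell$. By (2), the exponent of $q$ then determines that of $t$. So no information is lost by setting $t=1$, and the complete invariant in Theorem 1.2(3) may be viewed as a root labelled by polynomials in two variables, $q$ and $y$.

### 4.2. Invariance

The comparison of graded roots below follows [N2, AJK]. The new point is that $\zeta$ is preserved.

*Proof of Theorem 1.1.* Let $\Gamma'$ be obtained from $\Gamma$ by a move. For a lattice point $x'$ of $\Gamma'$, write $x=\pi_*x'$ and $j=x'_0$. Solving $-M'D'=x'$ gives
$$D'_v=D_v\quad(v\in V),\qquad D'_0=j+\sum_{w\sim v_0}D_w .$$
Hence $x'\cdot A'x''=\pi_*x'\cdot A\pi_*x''+x'_0x''_0$ for all $x',x''$. It follows that $\gamma'=\gamma$ and
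$$h'(x')=h(x)+j(j+1)\ \ \text{in type (a)},\qquad h'(x')=h(x)+j(j-1)\ \ \text{in type (b)}.$$

Thus $\pi_*$ maps each sublevel set of $h'$ onto the corresponding sublevel set of $h$. Its fibers are intervals in $j$, and each contains the two values of $j$ that minimize $h'$. The map sends edges to edges or to points. Every edge lifts to an edge between minimizing points, because the $v_0$-coordinate of $M'e_v$ is $0$ or $1$. So $\pi_*$ induces an isomorphism of graded roots.

In type (a), $F_{\Gamma'}(x')=0$ unless $j=0$. For $j=0$, the points $x'$ and $x$ have the same height, the same coefficient and the same $\zeta$.

In type (b), let $v_1$ be the neighbor of $v_0$. Only $j=0$ and $j=1$ contribute, and both lifts have height $h(x)$. The vertices $v_0,v_1$ contribute to $\zeta(x')$ the terms
$$-[D_1]+(x_1+\kappa_1+1)[D_1]\quad(j=0),\qquad (x_1+\kappa_1)[D_1]\quad(j=1).$$
So $\zeta(x')=\zeta(x)$ in both cases. These two vertices contribute to the coefficients the factors $f_{\delta_1+1}(x_1)$ and $-f_{\delta_1+1}(x_1-1)$. By (3), their sum is $f_{\delta_1}(x_1)$. The isomorphism therefore preserves the weights. ∎

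Together with Theorem 2.1, this proves that (1) implies (2) and (3) in Theorem 1.2. It also allows us to assume from now on that **all plumbings are minimal**.

**Remark 4.4.** As in [AJK], spin$^c$ structures are identified through Neumann moves. Comparing this with the action of diffeomorphisms is a separate question; see [AJP, Appendix A], and the preprint [Dif], whose text was not available to us. Our results do not depend on that comparison.

## 5. The limiting series

This section extracts from the weighted roots the series used in the proofs. For each of the three kinds of weights, let $Z_{\mathfrak s}$ be the sum of the contributions of all $x\in\mathfrak s$. The monomial attached to $x$ determines $h(x)$, so each coefficient of $Z_{\mathfrak s}$ is a finite sum. That coefficient can be read from the root in any sufficiently high grading.

Write $\langle r\rangle$ for the element $r\in\mathbb Q/\mathbb Z$ in the group ring of $\mathbb Q/\mathbb Z$, and set
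$$Z(\Gamma)=\sum_{\mathfrak s}\langle\operatorname{lk}(\mathfrak s)\rangle\, Z_{\mathfrak s}.$$

**Lemma 5.1.** *If $\varphi$ matches the weighted roots of $\Gamma$ and $\Gamma'$, and $\varphi(0)=0$, then $Z(\Gamma)=Z(\Gamma')$.*

*Proof.* The map $\varphi$ is a group isomorphism preserving $Z_{\mathfrak s}$ and $h$ modulo 2. By (2), $h(2x)-2h(x)+h(0)=2\,x\cdot Ax$. So $\varphi$ preserves $\operatorname{lk}$. ∎

**Lemma 5.2.** *Suppose that $\varphi$ matches the roots with weights $P_{\widehat F^+}$. Then $\varphi(0)=0$ and $\gamma=\gamma'$. If neither plumbing has a node, then $\Gamma\cong\Gamma'$.*

*Proof.* Only points with nonnegative coordinates contribute. The only term of $t$-degree $-1$ is therefore $q^\gamma t^{-1}$, coming from $x=0$. This proves the first assertion.

For a linear plumbing with continued fractions $p/\omega$ and $p/\omega^*$, read from its two ends, the coefficient of $t^0$ in $Z(\Gamma)$ at $q=1$ is $-\langle\omega/p\rangle-\langle\omega^*/p\rangle$. This determines the minimal plumbing, so Lemma 5.1 applies. ∎

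Without nodes, $F_\Gamma$ does not depend on $F$. Thus Lemma 5.2 proves Theorems 1.2 and 1.3 when neither plumbing has a node.

**Example 5.3.** Some information beyond the unordered collection of series $Z_{\mathfrak s}$ is necessary. The lens spaces $L(65,8)$ and $L(65,18)$ are not homeomorphic, and both have $\gamma=1/130$. For both, the nonzero series for $\mathbf P_F$ are
$$q^\gamma t_0^{-2},\qquad -q^\gamma t_{1/65}^{-1},\qquad -q^\gamma t_{1/65}^{-1},\qquad q^\gamma .$$

Now let $\Gamma$ have nodes. Call $x$ *allowed* if it vanishes at the vertices of degree two and equals $0$ or $1$ at the leaves. All other points have $F_\Gamma(x)=0$. For an allowed point, put
$$E=\{\text{leaves } i: x_i=1\},\qquad z_v=x_v+\alpha(E_v),\qquad \sigma_v=c_v+\nu(\Lambda_v\setminus E)\qquad(v\in N).$$

**Lemma 5.4.** *For an allowed point, $D|_N=A_Nz$, and*
$$\begin{aligned}
\zeta(x)&=\sum_{v\in N}\Big((z_v+\kappa_v-\alpha(E_v))[D_v]-\sum_{i\in\Lambda_v\setminus E}[D_v/a_i]\Big),\\
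u\cdot x&=u\cdot z+\tau(E),& x\cdot Ax&=z\cdot A_Nz+\omega(E),\\
\mu_1(x)&=\sum_{v\in N}(z_v+c_v)D_v,& \mu_2(x)&=\sum_{v\in N}(z_v+\sigma_v)D_v^2 .
\end{aligned}$$

*Proof.* Solve $-MD=x$ along each string. The inverse of the negated matrix of a leg has corner entry $1/a_i$, and its diagonal entry at the leaf is $\omega_i/a_i$. Hence $D_i=(D_v+x_i\omega_i)/a_i$ for $i\in\Lambda_v$, and the equations at the nodes become $BD|_N=z$. The formulas follow by substitution, since $x_i+\kappa_i$ is $0$ for $i\in E$ and $-1$ for the other leaves. ∎

## 6. Completeness

In this section we prove Theorem 1.2. We first give an algebraic criterion for two plumbings to be isomorphic, and then verify it for each kind of weights.

### 6.1. A criterion for isomorphism

The first lemma uses unique factorization in a way familiar from polynomial invariants of rooted trees; compare [CG].

**Lemma 6.1.** *Let $\mathcal T$ be a finite tree with labelled vertices and edges, and let $G$ be its automorphism group. Let $W$ and $W'$ assign to its vertices nonzero vectors in a vector space over a field of characteristic zero. Put*
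$$S(W)=\sum_{\iota\in G}\bigotimes_v W(\iota v).$$
*Then $S(W)\ne0$. If $S(W')$ is proportional to $S(W)$, then there is $\iota\in G$ such that $W'(\iota v)$ is proportional to $W(v)$ for all $v$.*

*Proof.* The group $G$ fixes a vertex or the midpoint of an edge. In the second case, make the midpoint a vertex with a new label, and assign it a fixed nonzero vector. It then suffices to treat rooted trees, which we do by induction on their size.

Group the branches at the root into isomorphism classes, taking into account the label of the connecting edge. The tensor $S(W)$ is the tensor product of $W(\text{root})$ with one factor for each class. That factor is the symmetrized product of the tensors $S(W|_{\text{branch}})$ over the branches in the class.

A symmetrized product of vectors is a product of linear forms in a polynomial ring. It is therefore nonzero, and it determines its factors up to order and scalars. Apply the induction hypothesis to the branches paired in this way. ∎

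Let $F$ be complex-valued, and write $\psi(r)=\exp(2\pi\sqrt{-1}\,r)$. For a node $v$, define
$$W_v^\pm(z,U)=\sum_{E\subset\Lambda_v}(-1)^{|E|}\,\psi(\omega(E))\;T^{\tau(E)}\,U^{\nu(\Lambda_v\setminus E)}\,f^\pm_{\delta_v}\big(z-\alpha(E)\big).$$
These are polynomials in $z$ and $U^{1/d}$ over the field $\mathbb C(T^{1/d})$, for a suitable common denominator $d$.

**Proposition 6.2.** *Suppose that $\Gamma$ has nodes and that, for all signs $\epsilon\in\{\pm\}^N$,*
$$\sum_{\iota:\mathcal N\cong\mathcal N}\ \prod_{v\in N}W^{\epsilon_v}_{\iota v}(z_v,U_v)=\sum_{\iota:\mathcal N\cong\mathcal N'}\ \prod_{v\in N}W'^{\,\epsilon_v}_{\iota v}(z_v,U_v). \tag{4}$$
*Then $\Gamma\cong\Gamma'$.*

*Proof.* If $f^\pm_{\delta_v}\neq0$, then the leading coefficient of $W^\pm_v$ in $z$ is a nonzero constant times
$$L_v=\prod_{i\in\Lambda_v}\Big(U^{\tau_i/a_i}-\psi(\omega_i/a_i)\,T^{\tau_i}\Big),\qquad \tau_i=1-1/a_i.$$
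In particular, the vector $W_v=(W_v^+,W_v^-)$ is nonzero.

Equation (4) is an equality of the tensors in Lemma 6.1, for the node tree labelled by $B$ and $c$. The left side is nonzero, so $\mathcal N\cong\mathcal N'$. The lemma then gives an isomorphism $\iota$ for which every $W'_{\iota v}$ is proportional to $W_v$. The polynomials $L_v$ are monic in $U^{1/d}$, so $L'_{\iota v}=L_v$.

Substitute $U=e^X$ and $T=e^Y$. The factor of $L_v$ indexed by $i$ has simple zeros along the lines
$$X/a_i-Y\in 2\pi\sqrt{-1}\,\tau_i^{-1}(\omega_i/a_i+\mathbb Z).$$
Their direction determines $a_i$, and their position then determines $\omega_i$. So $L_v$ determines the multiset of pairs $(a_i,\omega_i)$ at $v$. Lemma 2.2 completes the proof. ∎

We will establish (4) by comparing coefficients along rapidly growing sequences. Given an ordering $v_1,\dots,v_n$ of $N$, a sequence of points $z\in\mathbb Q^N$ is *steep* if the following hold:

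- its class modulo $\mathbb Z^N$ and the signs of its coordinates are constant;
- $|z_{v_n}|\to\infty$;
- $|z_{v_k}|/|z_{v_{k+1}}|^j\to\infty$ for all $k<n$ and all $j$.

We suppress the index of the sequence. Steep sequences exist with any prescribed class and signs. Along a steep sequence, the lexicographically leading monomial of a polynomial dominates the others. Hence a nonconstant polynomial tends to infinity in absolute value, and a polynomial vanishing at infinitely many terms is zero.

### 6.2. Arbitrary admissible families

*Proof of Theorem 1.2, (2) ⇒ (1).* We may assume that $n\ge n'$ and $n\ge1$. Fix a steep sequence $z$ with signs $\epsilon$, rational numbers $k_v$, and finite multisets $I_v$ of integers at least 2. Put $D=A_Nz$ and
$$\zeta=\sum_{v\in N}\Big((z_v+k_v)[D_v]-\sum_{a\in I_v}[D_v/a]\Big).$$

*Claim.* Far enough along the sequence, an allowed point $x'$ of $\Gamma'$ has $\zeta(x')=\zeta$ if and only if there is a bijection $\iota:N\to N'$ preserving $B$ such that, for all $v$,
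$$z'_{\iota v}=z_v,\qquad \kappa'_{\iota v}-\alpha(E'_{\iota v})=k_v,\qquad \{a_i:i\in\Lambda'_{\iota v}\setminus E'\}=I_v. \tag{5}$$
The same holds with $\Gamma$ in place of $\Gamma'$.

Sufficiency follows from Lemma 5.4. For necessity, consider any subsequence along which solutions $x'$ exist. The rows of $A_N$ are linearly independent. So the numbers $D_v/a$, with $a$ in any fixed finite set of positive integers, are eventually distinct. Thus $\zeta$ has $n$ terms with unbounded coefficients.

In $\zeta(x')$, such terms can come only from nodes. Hence $n'=n$, and $D'_{\iota v}=D_v$ for some bijection $\iota$. Pass to a subsequence on which $\iota$ and $E'$ are constant, and identify $N'$ with $N$ by $\iota$. Comparing coefficients gives the last condition in (5), and shows that $z'-z$ is constant. But $z'-z=(B'A_N-1)z$, so steepness forces $B'=B$ and $z'=z$. The middle condition follows, and the claim is proved.

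Let $\deg v$ denote degree in the node tree. Since $\kappa'_{\iota v}=\deg v-2+|\Lambda'_{\iota v}|$, conditions (5) imply
$$\tau(E'_{\iota v})=k_v-|I_v|-\deg v+2. \tag{6}$$

We next show that the matching $\varphi$ satisfies $\varphi(0)=0$. Take $z$ with coordinates divisible by $|H|=|H'|$, and with signs such that all $f_{\delta_v}^{\epsilon_v}$ are nonzero. Take $k_v=\kappa_v$ and $I_v=\{a_i:i\in\Lambda_v\}$. By (6), every solution in either plumbing has $E=\emptyset$. Every solution therefore lies in the zero coset and has the same coefficient $\prod_vf^{\epsilon_v}_{\delta_v}(z_v)$, which is eventually nonzero. So the monomial $\zeta$ occurs in $Z_0$ for $\Gamma$, and in no $Z_{\mathfrak s}$ with $\mathfrak s\ne0$ for $\Gamma'$. Thus $\varphi(0)=0$, and $Z(\Gamma)=Z(\Gamma')$ by Lemma 5.1.

Return to general $z,k,I$, subject to $k_v-\sum_{a\in I_v}1/a=c_v$. The bijections in (5) are then isomorphisms of node data. Take the coefficient of $\zeta$ in $Z(\Gamma')$, set $q=1$, replace $\langle r\rangle$ by $\psi(r)$, and divide by $\psi(z\cdot A_Nz)$. By Lemma 5.4, the result is eventually
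$$\sum_{(\iota,E')}(-1)^{|E'|}\,\psi(\omega(E'))\prod_{v}f^{\epsilon_v}_{\delta'_{\iota v}}\big(z_v-\alpha(E'_{\iota v})\big). \tag{7}$$
The sum is over the pairs that satisfy the last two conditions in (5) and have $z_v-\alpha(E'_{\iota v})\in\mathbb Z$ for all $v$. Distinct pairs give distinct points, because the coordinates of $z$ are eventually distinct.

For a fixed class of $z$ modulo $\mathbb Z^N$, expression (7) is a polynomial in $z$. By steepness it equals the corresponding polynomial for $\Gamma$. Multiply this polynomial identity by
$$T^{\tau(E')}\prod_vU_v^{\nu(\Lambda'_{\iota v}\setminus E')}.$$
By (5) and (6), this factor depends only on $k$ and $I$. Now sum over $k$, $I$ and the classes modulo $\mathbb Z^N$. Each pair $(\iota,E')$ occurs exactly once, so we obtain (4). Proposition 6.2 gives $\Gamma\cong\Gamma'$. ∎

### 6.3. Greedy orderings

For the rest of the paper $F=\widehat F^+$. The points with $F_\Gamma(x)\ne0$ are the allowed points with nonnegative coordinates, which we call *positive*. We now determine what the exponents of $q$ and $t$ say about such a point.

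Give $\mathbb R^N$ the inner product $(\xi,\xi')=\xi\cdot A_N\xi'$. Once nodes $v_1,\dots,v_k$ have been chosen, let $\operatorname{pr}_k$ be the orthogonal projection onto the complement of the span of $e_{v_1},\dots,e_{v_k}$. An ordering is *greedy* if each $v_k$ maximizes, among the nodes $w$ not yet chosen, the norm of
$$b_{k,w}=\frac{\operatorname{pr}_{k-1}e_w}{u\cdot\operatorname{pr}_{k-1}e_w}.$$
Write $b_k=b_{k,v_k}$.

The denominators are positive. This is clear for $k=1$. Inductively, $\operatorname{pr}_ke_w$ is a positive multiple of $b_{k,w}-(b_{k,w},b_k)\,b_k/\|b_k\|^2$. The vectors $b_{k,w}$ and $b_k$ are independent, and $\|b_{k,w}\|\le\|b_k\|$. The Cauchy–Schwarz inequality therefore gives
$$u\cdot\operatorname{pr}_ke_w>0\qquad(w\ne v_1,\dots,v_k). \tag{8}$$

The vectors $b_1,\dots,b_n$ form an orthogonal basis. Put $\rho_k=\|b_k\|^2$, and call $(\rho_1,\dots,\rho_n,0,0,\dots)$ the *type* of the ordering. A greedy ordering is *optimal* if its type is lexicographically maximal. This maximal type is the *type of* $\Gamma$.

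**Lemma 6.3.** *Suppose that $\Gamma$ has nodes and that its type is at least that of $\Gamma'$. Fix an optimal ordering of $\Gamma$, a steep sequence $z$ for it with positive coordinates, and $\tau\in\mathbb Q$. Let $x'$ be a sequence of positive points of $\Gamma'$ with*
$$u\cdot x'=u\cdot z+\tau,\qquad \mu_1(x')=(z,z+c). \tag{9}$$
*Then $\Gamma'$ has a greedy ordering of the same type such that, along a subsequence, $E'$ is constant and*
$$z'+\tfrac12c'=J\big(z+\tfrac12c\big),\qquad \tau(E')-\tfrac12u\cdot c'=\tau-\tfrac12u\cdot c. \tag{10}$$
*Here $J$ is the linear isometry sending $b_k$ to $b'_k$.*

*Proof.* Since $u\cdot x'$ is unbounded, $\Gamma'$ has nodes. Pass to a subsequence with $E'$ constant. Put
$$\xi=z+\tfrac12c,\qquad \lambda_k=u\cdot\operatorname{pr}_k\xi+\tau-\tfrac12u\cdot c,\qquad Q_k=\|\operatorname{pr}_k\xi\|^2 .$$
Define the primed quantities in the same way, using $\tau(E')$, once $v'_1,\dots,v'_k$ have been chosen. Since $u\cdot b_k=1$, we have
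$$\operatorname{pr}_{k-1}\xi=\operatorname{pr}_k\xi+(\lambda_{k-1}-\lambda_k)b_k,\qquad Q_{k-1}=Q_k+\rho_k(\lambda_{k-1}-\lambda_k)^2. \tag{11}$$

Passing to subsequences, we choose $v'_1,\dots,v'_k$ greedily so that the first $k$ entries of the types agree, $\lambda'_j=\lambda_j$ for $j\le k$, and $Q'_k-Q_k$ is constant. For $k=0$ this follows from (9) and Lemma 5.4.

Assume this has been done for $k-1$, and write $\lambda=\lambda_{k-1}$. By steepness and (8), $\lambda\to\infty$, while $\lambda_k^2$ and $Q_k$ are $o(\lambda)$. Hence $Q'_{k-1}/\lambda^2\to\rho_k$. Since $x'$ is positive,
$$\operatorname{pr}'_{k-1}\xi'=\sum_w\theta_w\,b'_{k,w}+O(1),\qquad \theta_w\ge0,\qquad \sum_w\theta_w=\lambda+O(1),$$
where $w$ runs over the nodes of $\Gamma'$ not yet chosen. In particular, there are such nodes.

Along a subsequence, the ratios $\theta_w/\lambda$ converge. Their limits define a convex combination of the $b'_{k,w}$ with squared norm $\rho_k$. The hypothesis on types gives $\|b'_{k,w}\|^2\le\rho_k$ for all $w$. By strict convexity, the combination consists of a single vector, of squared norm $\rho_k$. Choose the corresponding node as $v'_k$. This choice is greedy, and $\rho'_k=\rho_k$.

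The coordinates of $x'$ at the nodes still unchosen are $o(\lambda)$, so $\lambda'_k=o(\lambda)$. Positivity and (8) also give $Q'_k=O(1+\lambda_k'^2)$. Subtracting the two instances of (11), we find
$$\rho_k(\lambda_k-\lambda'_k)(2\lambda-\lambda_k-\lambda'_k)=Q_k-Q'_k+\text{const}.$$
Therefore
$$|\lambda_k-\lambda_k'|=o(1)+O(\lambda_k'^2/\lambda). \tag{12}$$
Since $\lambda'_k=o(\lambda)$, this first gives $\lambda_k'=O(1+|\lambda_k|)$. Then $\lambda_k'^2=o(\lambda)$, and a second use of (12) gives $\lambda_k-\lambda_k'\to0$. These are rational numbers with bounded denominators, so they are eventually equal. By (11), $Q'_k-Q_k$ is then constant. This completes the induction.

After $n$ steps no node of $\Gamma'$ remains, since otherwise its type would exceed that of $\Gamma$. Now (11) gives $\xi'=J\xi$, and $\lambda_n'=\lambda_n$ is the second equation in (10). ∎

### 6.4. The second moment

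The exponent of $y$ forces the isometry $J$ to come from an isomorphism of node data.

**Lemma 6.4.** *In the situation of Lemma 6.3, suppose also that*
$$\mu_2(x')=\sum_v(z_v+\sigma_v)(A_Nz)_v^2$$
*for fixed rational numbers $\sigma_v\ge c_v$. Then $v_k\mapsto v'_k$ is an isomorphism of node data. Under this identification, $z'=z$, $\sigma'=\sigma$ and $\tau(E')=\tau$ along the subsequence.*

*Proof.* Substitute (10) into the formula for $\mu_2(x')$ in Lemma 5.4. By steepness, the hypothesis becomes an identity of polynomials in $z$. Its cubic part is
$$\mathcal K'(Jz)=\mathcal K(z),\qquad\text{where } \mathcal K(z)=\sum_vz_v\,(e_v,z)^2 .$$

Let $\mathcal F_k$ be the span of $e_{v_1},\dots,e_{v_k}$. The isometry $J$ sends $\mathcal F_k$ to $\mathcal F'_k$. Let $\eta\in\mathcal F_{k-1}$, and expand $\mathcal K(\eta+Xb_k)$ in $X$. The terms indexed by $v_j$ vanish for $j>k$, and have degree at most one in $X$ for $j<k$. The $v_k$-coordinate of $b_k$ is $\rho_k/(e_{v_k},b_k)$. Hence
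$$\mathcal K(\eta+Xb_k)=\rho_k(e_{v_k},b_k)X^3+2\rho_k(e_{v_k},\eta)X^2+(\text{terms of degree}\le1).$$
These two coefficients determine $e_{v_k}\in\mathcal F_k$. It follows that $Je_{v_k}=e_{v'_k}$. We may therefore identify $N'$ with $N$, so that $B'=B$ and $J$ is the identity.

By (10), $D'=D+\beta$ on the nodes, where $\beta=\frac12A_N(c-c')$. The polynomial identity now reads
$$\sum_v\big((BD)_v+\sigma_v\big)D_v^2=\sum_v\big((B(D+\beta))_v+\sigma'_v\big)(D_v+\beta_v)^2 . \tag{13}$$
We show that $\beta=0$. If $n=1$, the right side is a nonzero cubic with double zeros at $D=0$ and $D=-\beta$. So these two points coincide.

Let $n\ge2$. Denote by $\mathcal H$ the symmetric bilinear form associated with the quadratic part, in $D$, of $\sum_v(B(D+\beta))_v(D_v+\beta_v)^2$. The linear part of this expression is $\mathcal H(\beta,D)$, and the diagonal entries of $\mathcal H$ are $(B\beta)_v+2B_{vv}\beta_v$. Regard $\sigma$ and $\sigma'$ as diagonal forms. The quadratic and linear parts of (13) give
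$$\sigma-\sigma'=\mathcal H,\qquad \mathcal H(\beta,\cdot)+2\sigma'(\beta,\cdot)=0.$$
Hence $(\sigma_v+\sigma'_v)\beta_v=0$ for every $v$. By (1), both $\sigma_v$ and $\sigma'_v$ are nonnegative, so $\sigma_v\beta_v=\sigma'_v\beta_v=0$. Therefore
$$0=\sum_v(\sigma_v-\sigma'_v)\beta_v=\beta\cdot B\beta+2\sum_vB_{vv}\beta_v^2 .$$
Since $B$ is positive definite, $\beta=0$.

Thus $c'=c$. The remaining assertions follow from (10) and (13). ∎

*Proof of Theorem 1.2, (3) ⇒ (1).* By Lemmas 5.1 and 5.2, $\gamma=\gamma'$ and $Z(\Gamma)=Z(\Gamma')$. We may assume that $\Gamma$ has nodes and that its type is at least that of $\Gamma'$. Fix $z,\tau,\sigma$ as in Lemmas 6.3 and 6.4, and consider the monomial
$$q^{\gamma+(z,z+c)}\;t^{u\cdot z+\tau-1}\;y^{\sum_v(z_v+\sigma_v)(A_Nz)_v^2}.$$

Far enough along the sequence, a positive point of $\Gamma'$ contributes this monomial exactly when there is an isomorphism $\iota:\mathcal N\to\mathcal N'$ with
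$$z'_{\iota v}=z_v,\qquad \sigma'_{\iota v}=\sigma_v,\qquad \tau(E')=\tau.$$
Indeed, these conditions suffice by Lemma 5.4, and an infinite sequence of exceptions would contradict Lemma 6.4. The same statement holds with $\Gamma$ in place of $\Gamma'$.

Take the coefficient of this monomial, replace $\langle r\rangle$ by $\psi(r)$, and divide by $\psi(z\cdot A_Nz)$. The result is (7) with all signs positive, now summed over the pairs $(\iota,E')$ with
$$\sigma'_{\iota v}=\sigma_v,\qquad \tau(E')=\tau,\qquad z_v-\alpha(E'_{\iota v})\in\mathbb Z.$$
By steepness, these polynomials in $z$ agree for $\Gamma$ and $\Gamma'$. Multiply by $T^\tau\prod_vU_v^{\sigma_v-c_v}$, and sum over $\tau$, $\sigma$ and the classes of $z$ modulo $\mathbb Z^N$. This gives (4) for the positive choice of signs.

For any other choice of signs both sides of (4) vanish, since $f_\delta^-=0$. Proposition 6.2 completes the proof. ∎

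## 7. The original weights

We now prove Theorem 1.3. The second moment is no longer available, and its role is taken by the following bound on Gram–Schmidt coefficients.

**Lemma 7.1.** *For a greedy ordering, write*
$$e_{v_k}-\operatorname{pr}_{k-1}e_{v_k}=\sum_{j<k}\eta_je_{v_j}.$$
*Then $0\le\eta_j<1$ for all $j$.*

*Proof.* Put $S=\{v_1,\dots,v_{k-1}\}$ and $\bar S=N\setminus S$. The vector $\eta$ is a column of
$$A_{SS}^{-1}A_{S\bar S}=-B_{S\bar S}\,B_{\bar S\bar S}^{-1}.$$
A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse. Hence $\eta_j\ge0$. By (8), $\sum_j\eta_j<1$. ∎

*Proof of Theorem 1.3.* Again $\gamma=\gamma'$ and $Z(\Gamma)=Z(\Gamma')$. We may assume that $\Gamma$ has nodes and that its type is at least that of $\Gamma'$. All sequences below are positive and steep for an optimal ordering, and all assertions hold far enough along them.

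Take $z$ integral and $\tau=0$. Apply Lemma 6.3 with $\Gamma$ in place of $\Gamma'$. By (10), every positive point of $\Gamma$ satisfying (9) has $E=\emptyset$, and hence has positive coefficient. The corresponding monomial therefore does not cancel, so $\Gamma'$ also has points satisfying (9).

Lemma 6.3 now shows that the two types agree. In particular, $n=n'$. It also gives $u\cdot c'-u\cdot c=2\tau(E')\ge0$. Interchanging the plumbings, we obtain $u\cdot c=u\cdot c'$.

Assume from now on that both optimal orderings are unique. Then the isometry $J$ in Lemma 6.3 is fixed, and it is the identity when $\Gamma'$ is replaced by $\Gamma$. For integral $z$ and $\tau=0$, the corresponding point of $\Gamma'$ has $E'=\emptyset$. So $J(z+\frac12c)-\frac12c'$ is integral. Applying this to the sequences $z$ and $z+e_v$ shows that $J$ is an integer matrix. By symmetry, so is $J^{-1}$.

In the two orderings, $J$ is triangular with positive diagonal entries. Its diagonal entries are therefore 1. Suppose that $Je_{v_j}=e_{v'_j}$ for all $j<k$. Since $J$ commutes with the projections,
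$$Je_{v_k}=e_{v'_k}+\sum_{j<k}(\eta_j-\eta'_j)\,e_{v'_j}.$$
The coefficients $\eta_j-\eta'_j$ are integers, so they vanish by Lemma 7.1. By induction we may identify $N'$ with $N$, so that $B'=B$ and $J$ is the identity.

Put $\Delta=\frac12(c-c')\in\mathbb Z^N$. Equation (10) becomes $z'=z+\Delta$ and $\tau(E')=\tau$. For an integral sequence $z^0$ and $\tau=0$, comparing coefficients gives
$$\prod_vf_{\delta_v}(z^0_v)=\prod_vf_{\delta'_v}(z^0_v+\Delta_v)>0. \tag{14}$$

Fix a node $v$ and an integer $a\ge2$. Take $z=z^0+e_v/a$ and $\tau=1-1/a$. Each leaf of $E$ contributes at least $\frac12$ to $\tau(E)$. So $\tau(E)=\tau$ forces $E=\{i\}$ with $a_i=a$, and integrality of the lattice point forces $i\in\Lambda_v$. The same holds in $\Gamma'$. Comparing coefficients and dividing by (14), we find
$$\sum_{i\in\Lambda_v,\ a_i=a}\big\langle\|z\|^2+\omega_i/a\big\rangle=\sum_{i\in\Lambda'_v,\ a_i=a}\big\langle\|z+\Delta\|^2+\omega'_i/a\big\rangle. \tag{15}$$

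The two sums have the same number of terms. Hence the multisets $\{a_i\}$ agree at every node. Since the node trees also agree, $c=c'$ and $\Delta=0$. Now (15) shows that the multisets $\{(a_i,\omega_i)\}$ agree at every node. Lemma 2.2 gives $\Gamma\cong\Gamma'$. ∎

**Remark 7.2.** Fix the underlying tree and vary the weights. Two different greedy orderings can exist only if $\|b_{k,w}\|^2=\|b_{k,w'}\|^2$ for some initial segment and some $w\ne w'$. Both sides are rational functions of the weights. As the weights of the nodes tend to $-\infty$, they are asymptotic to $1/|m_w|$ and $1/|m_{w'}|$ respectively, so they are different functions. Thus the optimal ordering is unique outside a proper algebraic hypersurface.

When there are several optimal orderings, the coefficients used in this section are sums over all of them. The second moment separates these contributions, and we do not know whether the exponents of $q$ and $t$ alone always do.

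## References

[A'C] N. A'Campo, *La fonction zêta d'une monodromie*, Comment. Math. Helv. 50 (1975), 233–248.

[AJK] R. Akhmechet, P. K. Johnson, V. Krushkal, *Lattice cohomology and $q$-series invariants of 3-manifolds*, J. Reine Angew. Math. (2023); arXiv:2109.14139.

[AJP] R. Akhmechet, P. K. Johnson, S. Park, *Knot lattice homology and $q$-series invariants for plumbed knot complements*, arXiv:2403.14461.

[CDG] A. Campillo, F. Delgado, S. M. Gusein-Zade, *The Poincaré series of divisorial valuations in the plane defines the topology of the set of divisors*, arXiv:0806.4492.

[CG] S. Chaudhary, G. Gordon, *Tutte polynomials for trees*, J. Graph Theory 15 (1991), 317–331.

[Dif] *Diffeomorphisms and invariants of plumbed 3-manifolds*, preprint, arXiv:2612.35845.

[EN] D. Eisenbud, W. D. Neumann, *Three-dimensional link theory and invariants of plane curve singularities*, Ann. of Math. Studies 110, Princeton University Press, 1985.

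[GKS] S. Gukov, L. Katzarkov, J. Svoboda, *$\widehat Z$ and splice diagrams*, arXiv:2304.00699.

[GPPV] S. Gukov, D. Pei, P. Putrov, C. Vafa, *BPS spectra and 3-manifold invariants*, J. Knot Theory Ramifications 29 (2020).

[HNS] S. Harichurn, A. Némethi, J. Svoboda, *$\Delta$ invariants of plumbed manifolds*, arXiv:2412.02042.

[LM] L. Liles, E. McSpirit, *Infinite families of quantum modular 3-manifold invariants*, arXiv:2306.14765.

[MT] A. H. Moore, N. Tarasca, *Root lattices and invariant series for plumbed 3-manifolds*, arXiv:2405.14972.

[N1] A. Némethi, *On the Ozsváth–Szabó invariant of negative definite plumbed 3-manifolds*, Geom. Topol. 9 (2005), 991–1042.

[N2] A. Némethi, *Lattice cohomology of normal surface singularities*, Publ. Res. Inst. Math. Sci. 44 (2008), 507–543.

[Neu] W. D. Neumann, *A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves*, Trans. Amer. Math. Soc. 268 (1981), 299–344.

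[Pei] D. Pei, *On refined BPS invariants of 3-manifolds*, arXiv:2612.22796.

[QT] *Quantum higher Teichmüller invariants detect closed three-manifolds*, preprint, arXiv:2612.50104.

[Ri] S. J. Ri, *Refined and generalized $\hat Z$ invariants for plumbed 3-manifolds*, arXiv:2205.08197.
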